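\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\D}{{\mathbb D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\LF}{{\mathbb L}}
\newcommand{\LB}{{\mathbf L}}
\newcommand{\tf}{\widetilde f}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{sp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Norm convergence of localization operators]
{Norm convergence of localization operators from Bergman to Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma, Yan, Zheng, and Zhu showed that rescaled localization operators on
the Bergman spaces $A^2_{\beta r^2}$ converge weakly to localization
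operators on the Fock space $F^2_\beta$. We prove that dilation
asymptotically intertwines these operators in operator norm, uniformly
over bounded symbols, with the optimal rate $r^{-1/2}$ for polynomial
windows. For arbitrary windows and bounded symbols, we give a necessary
and sufficient condition for norm convergence under the canonical
unitary identification of the two spaces. We also compute the upper
limit of the norms and, for real symbols and equal windows, of the
spectra.
\end{abstract}

\maketitle

\section{Introduction}

Daubechies \cite{Da} introduced localization operators in order to
restrict a signal to a region of the time-frequency plane. Ma, Yan,
Zheng, and Zhu \cite{MYZZ} recently defined such operators on Bergman
and Fock spaces and connected the two families by a weak limit theorem.
The purpose of this paper is to determine what is true in operator norm.

For $\beta>0$, the Fock space $F^2_\beta$ is the space of entire
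functions in $L^2(\C,d\mu_\beta)$. For $\alpha>-1$, the Bergman space
$A^2_\alpha$ is the space of analytic functions in $L^2(\D,dA_\alpha)$.
Here
$$d\mu_\beta=\frac\beta\pi e^{-\beta|z|^2}dA,\qquad
dA_\alpha=\frac{\alpha+1}\pi(1-|z|^2)^\alpha dA.$$
These spaces carry the unitary operators
$$W_zg(\zeta)=g(\zeta-z)e^{\beta\bar z\zeta-\beta|z|^2/2},\qquad
U_zg(\zeta)=g\Big(\frac{\zeta-z}{1-\bar z\zeta}\Big)
\frac{(1-|z|^2)^{1+\alpha/2}}{(1-\bar z\zeta)^{2+\alpha}},$$
respectively. Write $\phi_\theta(\zeta)=\phi(e^{i\theta}\zeta)$ and
$d\lambda=\pi^{-1}(1-|z|^2)^{-2}dA$. The localization operators with
windows $\phi,\psi$ and bounded symbol $f$ are given on $F^2_\beta$ and
on $A^2_\alpha$ by
\begin{align*}
\langle\LF^{\phi,\psi,\beta}_fg,h\rangle&=\frac\beta\pi
\int_0^{2\pi}\frac{d\theta}{2\pi}\int_\C f(e^{i\theta},z)
\langle g,W_z\phi_\theta\rangle\langle W_z\psi_\theta,h\rangle\,dA(z),\\
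\langle\LB^{\phi,\psi,\alpha}_fg,h\rangle&=(\alpha+1)
\int_0^{2\pi}\frac{d\theta}{2\pi}\int_\D f(e^{i\theta},z)
\langle g,U_z\phi_\theta\rangle\langle U_z\psi_\theta,h\rangle\,d\lambda(z).
\end{align*}
For $\phi=\psi=1$ and $f=f(z)$ they are the Toeplitz operators
$\mathbb T_f$ and $\mathbf T_f$.

Throughout the paper, $\beta>0$, $\sigma\ge0$,
$\phi,\psi\in F^2_\beta$, and $f\in L^\infty(\T\times\C)$. We put
$g_r(z)=g(rz)$,
$f_{r,\sigma}(e^{i\theta},z)=(1-|z|^2)^\sigma f(e^{i\theta},rz)$, and
$$\LB_r=\LB^{\phi_r,\psi_r,\beta r^2}_{f_{r,\sigma}},\qquad
\LF_f=\LF_f^{\phi,\psi,\beta}.$$
The main theorem of \cite{MYZZ}, Theorem 1.3 there, states that
\begin{equation}\label{weak}
\lim_{r\to\infty}\langle\LB_rg_r,h_r\rangle_{A^2_{\beta r^2}}
=\langle\LF_fg,h\rangle_{F^2_\beta},\qquad g,h\in F^2_\beta.
\end{equation}
Our first theorem replaces \eqref{weak} by a norm estimate, under the
same hypotheses.

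\begin{thm}\label{thmA}
Let $\mathcal E(r)$ be the least constant such that
$$\|\LB_rg_r-(\LF_fg)_r\|_{A^2_{\beta r^2}}
\le\mathcal E(r)\,\|f\|_\infty\|g\|_{F^2_\beta}$$
for all $f\in L^\infty(\T\times\C)$ and $g\in F^2_\beta$. Then
$\mathcal E(r)\to0$ as $r\to\infty$. If $\phi$ and $\psi$ are
polynomials, then $\mathcal E(r)=O(r^{-1/2})$. If $\phi=\psi=1$, then
$\mathcal E(r)\asymp r^{-1/2}$.
\end{thm}

No rate is valid for all windows, as we explain at the end of
Section~2.

\begin{cor}\label{corA}
The limit \eqref{weak} is uniform for $g,h$ in the unit ball of
$F^2_\beta$ if and only if $\LF_f$ is compact.
\end{cor}

The dilation $g\mapsto g_r$ is a compact operator, so it does not see
all of $\LB_r$. To compare the operators themselves, we use the unitary
$J_r:F^2_\beta\to A^2_{\beta r^2}$ in its polar decomposition. This
unitary sends each normalized monomial to the normalized monomial of the
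same degree. Theorem~\ref{thmA} implies that $J_r^*\LB_rJ_r\to\LF_f$
strongly. Convergence in norm is governed by the transforms
$$\tf_s(w)=\int_0^{2\pi}\frac{d\theta}{2\pi}\int_\C
f(e^{i\theta},w-s\zeta)\,\psi_\theta(\zeta)\overline{\phi_\theta(\zeta)}
\,d\mu_\beta(\zeta),\qquad 0<s\le1,$$
of which $\tf_1$ is the Berezin transform of $\LF_f$. The following is
our second main result.

\begin{thm}\label{thmB}
We have $\|J_r^*\LB_rJ_r-\LF_f\|\to0$ as $r\to\infty$ if and only if
\begin{equation}\label{crit}
\lim_{|w|\to\infty}\ \sup_{0<s\le1}
\big|s^\sigma\tf_s(w)-\tf_1(w/\sqrt s)\big|=0.
\end{equation}
\end{thm}

For symbols that do not depend on $\theta$, the condition can be solved
explicitly. For $u\in L^\infty(\T)$, let $A_\delta u(e^{i\vartheta})$ be
the mean of $u$ over the arc of length $2\delta$ centered at
$e^{i\vartheta}$.

\begin{cor}\label{corB}
Suppose that $f=f(z)$ and $\langle\psi,\phi\rangle\ne0$.
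\begin{enumerate}
\item[(a)] For $\sigma>0$, $J_r^*\LB_rJ_r\to\LF_f$ in norm if and only
if the Toeplitz operator $\mathbb T_f$ is compact.
\item[(b)] For $\sigma=0$, $J_r^*\LB_rJ_r\to\LF_f$ in norm if and only
if $f(z)=u(z/|z|)+f_0(z)$, where
$\operatorname{ess\,sup}_{|z|>R}|f_0(z)|\to0$ as $R\to\infty$ and
$u\in L^\infty(\T)$ satisfies
\begin{equation}\label{square}
\lim_{\delta\to0}\ \sup_{\delta^2\le\delta'\le\delta}
\|A_\delta u-A_{\delta'}u\|_\infty=0.
\end{equation}
\end{enumerate}
\end{cor}

Condition \eqref{square} holds for every continuous $u$ and for some
discontinuous ones, but it excludes jumps. In (a), one cannot replace
$\mathbb T_f$ by $\LF_f$. Indeed, for $\beta=1$, $\phi=\psi=z$, and
$f(z)=\cos(2\im z)$ we have $\tf_s=(1-s^2)e^{-s^2}f$. Thus $\LF_f=0$,
and yet \eqref{crit} fails.

It was deduced from \eqref{weak} in \cite[Corollary 4.4]{MYZZ} that
$\|\LF_f\|\le\limsup_r\|\LB_r\|$. Our third main result computes the
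right-hand side. Set $f^{w,s}(e^{i\theta},\zeta)=f(e^{i\theta},w+s\zeta)$.
Let $\mathcal H$ be the set of weak$^*$ limits of sequences
$s_j^\sigma f^{w_j,s_j}$ with $|w_j|\to\infty$ and $0<s_j<1$. We write
$\|\cdot\|_e$ and $\spec_e$ for the essential norm and the essential
spectrum.

\begin{thm}\label{thmC}
We have
$$\limsup_{r\to\infty}\|\LB_r\|=\max\{\|\LF_f\|,\,M\},\qquad
M=\sup_{F\in\mathcal H}\|\LF_F\|.$$
\begin{enumerate}
\item[(a)] If $\sigma>0$, then
$M=\sup_{0<s\le1}s^\sigma\|\LF_{f^{0,s}}\|_e$.
\item[(b)] If $\sigma=0$, $f=f(z)$, and $\phi=\psi$ is a unit vector,
then $M=\lim_{R\to\infty}\operatorname{ess\,sup}_{|z|>R}|f(z)|$.
\item[(c)] If $f$ is real and $\phi=\psi$, then
$$\bigcap_{R>0}\overline{\bigcup_{r\ge R}\spec\LB_r}
=\spec\LF_f\cup\overline{\bigcup_{F\in\mathcal H}\spec\LF_F}.$$
For $\sigma>0$, the last set is the closure of
$\bigcup_{0<s\le1}s^\sigma\spec_e\LF_{f^{0,s}}$.
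\end{enumerate}
\end{thm}

The passage from Bergman spaces to the Fock space is mentioned in
\cite{JPR}. It realizes the contraction of $SU(1,1)$ to the Heisenberg
group. See Ricci \cite{Ri} for the compact analogue, Cahen \cite{Ca} for
Berezin symbols of representation operators, and Kam \cite{Ka} for zeros
of states. Camper and Mitkovski \cite{CM} study the limit
$\alpha\to\infty$ when the symbol is not rescaled. For the operators
$\LB_r$, we know of no earlier result beyond those of \cite{MYZZ}.

Section~3 adapts two known tools to families with a varying weight: the
localized operators of \cite{XZ,IMW}, and the localization of norms from
limit operator theory \cite{LS,FH}. The use of Wiener's theorem in
Corollary~\ref{corB}(a) is in the spirit of Werner \cite{We} and Luef
and Skrettingland \cite{LuS}.

\section{Dilations as asymptotic intertwiners}

Replacing $z$ by $z/\sqrt\beta$ in $f,\phi,\psi,g$, and $r$ by
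$\sqrt\beta\,r$, does not change $\LB_r$. So from now on $\beta=1$,
$F^2=F^2_1$, $\mu=\mu_1$, $r\ge5$, and $\alpha=r^2$.

Let $\omega_n=z^n/\sqrt{n!}$ and $e_n=J_r\omega_n$ be the monomial
orthonormal bases of $F^2$ and $A^2_\alpha$. Then $g_r=J_rC_rg$, where
$$C_r\omega_n=c_n\omega_n,\qquad
c_n^2=\prod_{j=0}^{n-1}\Big(1+\frac{j+2}\alpha\Big)^{-1}.$$
Thus $C_r$ is a positive compact contraction, $C_r\to I$ strongly, and
$\|C_r\phi-\phi\|=O(r^{-2})$ if $\phi$ is a polynomial.

Define operators from $F^2$ to
$L^2(\T\times\C,\frac{d\theta}{2\pi}\frac{dA}\pi)$ by
$$V^\phi g(e^{i\theta},w)=\langle g,W_w\phi_\theta\rangle,\qquad
V_r^\phi g(e^{i\theta},w)=\frac{\sqrt{1+1/\alpha}}{1-|w|^2/\alpha}
\langle J_rg,U_{w/r}J_r\phi_\theta\rangle,$$
where the second function is taken to be $0$ for $|w|\ge r$. The
orthogonality relations \cite[Theorems 3.1 and 3.4]{MYZZ} say that
$\|V^\phi g\|=\|V^\phi_rg\|=\|\phi\|\|g\|$. For $V^\phi$ this holds even
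with $\theta$ fixed. We identify a function with the operator of
multiplication by it. With $\rho(w)=(1-|w|^2/\alpha)^\sigma$ for $|w|<r$
and $\rho=0$ elsewhere, we have
\begin{equation}\label{fact}
\LF_f=(V^\psi)^*fV^\phi,\qquad
J_r^*\LB_rJ_r=(V_r^{C_r\psi})^*\rho f\,V_r^{C_r\phi}.
\end{equation}
Both operators have norm at most $\|f\|_\infty\|\phi\|\|\psi\|$. Let $V$
and $V_r$ be the isometries that correspond to the window $1$, and put
$G^\phi=V^\phi V^*$ and $G_r^\phi=V_r^\phi V_r^*$.

\begin{lem}\label{kernel}
For every polynomial $\phi$ there is a constant $C$ such that, for all
bounded measurable functions $k$ on $\C$,
\begin{gather*}
\|k(G_r^\phi-G^\phi)\|+\|(G_r^\phi-G^\phi)k\|
\le Cr^{-2}\sup_w(1+|w|)^3|k(w)|,\\
\|G^\phi k-kG^\phi\|\le C\operatorname{Lip}(k).
\end{gather*}
\end{lem}

\begin{proof}
We may take $\phi=\omega_m$. Put $\xi=w'-w$, $u=1-\bar ww'/\alpha$, and
$y=|\xi/u|^2$. By the reproducing property, the integral kernels of
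$G^\phi$ and $G_r^\phi$ are $e^{-im\theta}$ times the conjugates of
\begin{align*}
K(w,w')&=\omega_m(\xi)\,e^{-|\xi|^2/2}e^{i\im(\bar ww')},\\
K_r(w,w')&=\frac{1+1/\alpha}{c_m}\,\omega_m(\xi)\,u^{-m-2}
(1-y/\alpha)^{\alpha/2}e^{-i\alpha\arg u}.
\end{align*}
Here $K_r=0$ unless $w,w'\in r\D$. The commutator estimate follows from
the first formula and Schur's test.

Suppose that $\min(|w|,|w'|)\le r/2$, and let $t=1+\min(|w|,|w'|)$. We
claim that
\begin{equation}\label{kerest}
|K_r(w,w')-K(w,w')|\le Ct^3r^{-2}e^{-|\xi|^2/10}.
\end{equation}
If $w,w'\in r\D$, then $|u-1|\le1/2$, so
$\frac49|\xi|^2\le y\le4|\xi|^2$. Hence both kernels are
$O(e^{-|\xi|^2/5})$, which proves \eqref{kerest} for $|\xi|>\sqrt r$.

If $|\xi|\le\sqrt r$, then both points lie in $r\D$, and we compare the
factors one at a time. The constant factor is $1+O(1/\alpha)$, and
$|u-1|\le t^2(1+|\xi|)/\alpha$. Next,
$$0\le e^{-y/2}-(1-y/\alpha)^{\alpha/2}\le y^2e^{-y/2}/\alpha,\qquad
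|e^{-y/2}-e^{-|\xi|^2/2}|\le C|u-1||\xi|^2e^{-2|\xi|^2/9}.$$
For the phase, let $v=1-u$. Since $|\im v^n|\le n|v|^{n-1}|\im v|$ and
$|\im(\bar ww')|\le t|\xi|$, we have
$$|\alpha\arg u+\im(\bar ww')|=\alpha\Big|\sum_{n\ge2}\frac{\im v^n}n\Big|
\le2\alpha|v||\im v|\le\frac{2t^3|\xi|(1+|\xi|)}\alpha.$$
This proves \eqref{kerest}.

Schur's test now gives the first estimate for the part of $k$ supported
in $|w|\le r/2$. For the remaining part we use
$\|G_r^\phi-G^\phi\|\le2$ and $(1+|w|)^3\ge r^2$.
\end{proof}

Let
$$q(w)=\sqrt{1+1/\alpha}\,(1-|w|^2/\alpha)_+^{\alpha/2}\,e^{|w|^2/2}.$$
From $\log(1-x)\le-x-x^2/2$ we obtain
\begin{equation}\label{q}
q(w)\le2e^{-|w|^4/(4\alpha)},\qquad
|\nabla q(w)|\le6\alpha^{-1}|w|^3e^{-|w|^4/(8\alpha)}.
\end{equation}

\begin{lem}\label{inter}
If $\phi$ is a polynomial, then
$$\|V_r^\phi C_r-qV^\phi\|+\|V^\phi C_r-qV_r^\phi\|=O(r^{-1/2}).$$
\end{lem}

\begin{proof}
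The reproducing property gives the identity $V_rC_r=qV$. Since $C_r$ is
self-adjoint, it follows that $C_r=V_r^*qV=V^*qV_r$. Hence
$$V_r^\phi C_r-qV^\phi=(G_r^\phi q-qG^\phi)V,\qquad
V^\phi C_r-qV_r^\phi=(G^\phi q-qG_r^\phi)V_r.$$
By \eqref{q}, both $r^{-2}\sup(1+|w|)^3q(w)$ and $\operatorname{Lip}(q)$
are $O(r^{-1/2})$. Now apply Lemma~\ref{kernel}.
\end{proof}

For the lower bound, and again in Section~4, we write Toeplitz operators
in polar coordinates. Let $\Psi_r(z)=rz/\sqrt{1-|z|^2}$, which is the
standard symplectic map of the disc onto the plane \cite{Mc}. For
$b\in L^\infty(\C)$, put
$$Q_r(b)=J_r^*\mathbf T_{b\circ\Psi_r}J_r,\qquad Q_\infty(b)=\mathbb T_b.$$
Use the coordinates $\sqrt x\,e^{i\vartheta}$ on $\C$. For $r\le\infty$,
a change of variables gives $Q_r(b)=Z_r^*bZ_r$. Here $Z_r$ is the
isometry into $L^2(\frac{d\vartheta}{2\pi}dx)$ defined by
$Z_r\omega_n=e^{in\vartheta}v_n^r(x)$, where $v_n^r\ge0$ and
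$$v_n^r(x)^2=\frac{\Gamma(n+\alpha+2)}{n!\,\Gamma(\alpha+1)}
\frac{x^n}{\alpha^{n+1}}\Big(1+\frac x\alpha\Big)^{-n-\alpha-2},\qquad
v_n^\infty(x)^2=\frac{x^ne^{-x}}{n!}.$$

\begin{lem}\label{radial}
For $r\le\infty$, the probability density $(v_n^r)^2$ has mean $n+1$ and
variance at most $2(n+1)+2(n+1)^2/\alpha$. For fixed $n$,
$v_n^r\to v_n^\infty$ in $L^2(0,\infty)$. Moreover,
$$\langle v_m^r,v_n^r\rangle\ge\langle v_m^\infty,v_n^\infty\rangle,
\qquad\|v_{n+1}^r-v_n^r\|\le(n+1)^{-1/2}.$$
\end{lem}

\begin{proof}
Beta integrals give the mean $n+1$ and the variance
$(n+1)(n+1+\alpha)/(\alpha-1)$. For $r=\infty$ both equal $n+1$. The
unit vectors $v_n^r$ converge pointwise to the unit vector $v_n^\infty$,
hence in $L^2$. With $l=(m+n)/2$, we have
$$\langle v_m^r,v_n^r\rangle=\frac{\Gamma(l+1)}{\sqrt{m!\,n!}}\cdot
\frac{\sqrt{\Gamma(m+\alpha+2)\Gamma(n+\alpha+2)}}{\Gamma(l+\alpha+2)}.$$
The first factor is $\langle v_m^\infty,v_n^\infty\rangle$, and the
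second is at least $1$ because $\Gamma$ is log-convex. Log-convexity
also gives $\Gamma(n+\frac32)^2\ge(n+\frac12)\,n!^2$. Therefore
$\langle v_{n+1}^r,v_n^r\rangle\ge1-\frac1{2(n+1)}$, which is the last
assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We must estimate $\|J_r^*\LB_rJ_rC_r-C_r\LF_f\|$ for $\|f\|_\infty\le1$.
First let $\phi$ and $\psi$ be polynomials, and let $\approx$ denote
equality up to $O(r^{-1/2})$ in norm, uniformly in $f$. Since
$|1-\rho|\le(1+\sigma)|w|^2/\alpha$, \eqref{q} gives
$\|(1-\rho)q\|_\infty=O(1/r)$. By \eqref{fact} and Lemma~\ref{inter},
$$J_r^*\LB_rJ_rC_r\approx(V_r^\psi)^*\rho fV_r^\phi C_r
\approx(qV_r^\psi)^*fV^\phi\approx(V^\psi C_r)^*fV^\phi=C_r\LF_f.$$
For general windows, $\mathcal E(r)\to0$ follows by polynomial
approximation and the norm bound after \eqref{fact}.

Now let $\phi=\psi=1$. Since $V_rC_r=qV$, replacing $\sigma$ by $0$
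changes $\mathcal E(r)$ by $O(1/r)$. So assume that $\sigma=0$. Take
$n=\lfloor r\rfloor$, $k=\lfloor\sqrt n\rfloor$, and $f(z)=(z/|z|)^k$.
Then $J_r^*\LB_rJ_r=Q_r(f)$ and
$Q_r(f)\omega_n=\langle v_n^r,v_{n+k}^r\rangle\omega_{n+k}$. By
Lemma~\ref{radial},
$$\langle v_n^r,v_{n+k}^r\rangle\ge
\langle v_n^\infty,v_{n+k}^\infty\rangle\ge1-\frac{k^2}{2(n+1)}\ge\frac12.$$
Testing on $\omega_n$ gives $\mathcal E(r)\ge(c_n-c_{n+k})/2$. Finally,
$c_n\to e^{-1/4}$ and
$c_{n+k}/c_n\le(1+n/\alpha)^{-k/2}=1-(\frac12+o(1))r^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corA}]
Uniformity means that $C_rJ_r^*\LB_rJ_rC_r\to\LF_f$ in norm. By
Theorem~\ref{thmA}, this is equivalent to $C_r^2\LF_f\to\LF_f$ in norm.
The operators $C_r^2$ are compact and tend strongly to $I$, so this
happens exactly when $\LF_f$ is compact.
\end{proof}

If $\sigma=0$ and $\phi=\psi$, then the choice $f=1$, $g=1$ gives
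$\mathcal E(r)\ge\|(I-C_r^2)^{1/2}\phi\|^2$. Since $\|I-C_r^2\|=1$, the
uniform boundedness principle shows that no single rate holds for all
windows.

\section{Limit operators, norms, and spectra}

A \emph{limit operator} of an operator $A$ on $F^2$ is a weak operator
limit of $W_{p_j}^*AW_{p_j}$ with $|p_j|\to\infty$. We use the following
known result.

\begin{thm}[\cite{BI,Fu,FH}]\label{known}
Suppose that $p\mapsto W_p^*AW_p$ is norm continuous. Then $A$ is
compact if and only if $\langle AW_p1,W_p1\rangle\to0$ as
$|p|\to\infty$. Moreover, $\spec_eA=\bigcup_B\spec B$ and
$\|A\|_e=\sup_B\|B\|$, where $B$ runs over the limit operators of $A$.
\end{thm}

By \cite{Fu}, these $A$ form the Toeplitz algebra, for which the
assertions are proved in \cite{BI,FH}. Those papers use nets. Sequences
give the same limit operators, since the weak operator topology is
metrizable on bounded sets.

The theorem applies to $\LF_f$. Indeed, $W_\zeta^*\LF_fW_\zeta$ equals
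$\LF_{f^{\zeta,1}}$, and it is also obtained from $\LF_f$ by replacing
$\phi_\theta,\psi_\theta$ with
$W_{-\zeta}\phi_\theta,W_{-\zeta}\psi_\theta$. The rotations of a window
form a compact set. So the orthogonality relation for fixed $\theta$
gives
\begin{equation}\label{mod}
\|W_\zeta^*\LF_fW_\zeta-\LF_f\|\le\varpi(|\zeta|),
\end{equation}
where $\varpi$ is bounded and nondecreasing, and $\varpi(0+)=0$.

We record two elementary facts about bounded sequences $F_j$ in
$L^\infty(\T\times\C)$.
\begin{enumerate}
\item[(F1)] If $F_j\to F$ weak$^*$, then $\LF_{F_j}\to\LF_F$ strongly.
This holds because $F_jV^\phi g$ converges weakly and has uniformly
small tails, while $\mathbf 1_{\{|w|\le R\}}V^\psi$ is Hilbert--Schmidt.
\item[(F2)] If injective maps $\tau_j$ tend to the identity in $C^1$ on
compact sets, then $F_j\circ\tau_j-F_j\to0$ weak$^*$. To see this, test
against a function in $C_c$ and change variables.
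\end{enumerate}

Let $X=(X_r)$ be a bounded family, with $X_r$ acting on $A^2_{r^2}$. A
\emph{local limit} of $X$ is a weak operator limit of
$J_{r_j}^*U_{a_j}^*X_{r_j}U_{a_j}J_{r_j}$, where $r_j\to\infty$ and
$a_j\in\D$.

\begin{lem}\label{local}
Let $r_j\to\infty$, $a_j\in\D$, $w_j=r_ja_j$, and $s_j=1-|a_j|^2$. If
$s_j^\sigma f^{w_j,s_j}\to F$ weak$^*$, then
$J_{r_j}^*U_{a_j}^*\LB_{r_j}U_{a_j}J_{r_j}\to\LF_F$ strongly. The same
holds if $f$ varies with $j$ in a bounded subset of $L^\infty$.
\end{lem}

\begin{proof}
We omit the index $j$. Let $u=1+\bar az$. Composing M\"obius maps gives
$U_aU_zh_\theta=c\,U_{(a+z)/u}h_{\theta'}$, where
$e^{i\theta'}=e^{i\theta}u/\bar u$ and the unimodular constant $c$ does
not depend on $h$. The map $(\theta,z)\mapsto(\theta',(a+z)/u)$ preserves
$d\theta\,d\lambda$. Hence $U_a^*\LB_rU_a$ has windows $\phi_r,\psi_r$
and symbol $H(e^{i\theta},rz)$, where
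$$H(e^{i\theta},\zeta)=s^\sigma\,\frac{(1-|\zeta|^2/\alpha)^\sigma}
{|u|^{2\sigma}}\,f^{w,s}\Big(e^{i\theta}\frac u{\bar u},\frac\zeta u\Big),
\qquad u=1+\frac{\bar a\zeta}r,\quad|\zeta|<r.$$
Extend $H$ by zero. By (F2), $H\to F$ weak$^*$. Since $C_r\to I$
strongly, Theorem~\ref{thmA}, applied to $H$ with $\sigma=0$, gives
$J_r^*U_a^*\LB_rU_aJ_rg=C_r\LF_Hg+o(1)$ for each $g$. Now use (F1).
\end{proof}

Let $k_a=U_a1$ be the normalized Bergman kernel. Since
$\tf_s(w)=\langle\LF_{f^{w,s}}1,1\rangle$, the lemma and weak$^*$
compactness give
\begin{equation}\label{ber}
\langle\LB_rk_a,k_a\rangle=s^\sigma\tf_s(ra)+o(1),\qquad s=1-|a|^2,
\end{equation}
as $r\to\infty$, uniformly in $a\in\D$. We also have
\begin{equation}\label{coef}
\langle e_n,k_a\rangle=c_n^{-1}\omega_n(ra)(1-|a|^2)^{1+\alpha/2}.
\end{equation}
Thus, as $r\to\infty$, the unit vectors $J_r^*k_a$ tend to $W_w1$ in
norm if $ra\to w$, and to $0$ weakly if $r|a|\to\infty$.

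Put $d\nu=(\alpha+1)d\lambda$, and let $d(z,z')=r|z-z'|/|1-\bar zz'|$,
which is a metric on $\D$. We call a bounded family $X$
\emph{localized} if
$$[X]=\sup_{r,z}\int_\D\big(|\langle X_rk_z,k_{z'}\rangle|+
|\langle X_r^*k_z,k_{z'}\rangle|\big)(1+d(z,z'))\,d\nu(z')<\infty.$$
Let $\mathcal A$ be the set of bounded families that can be approximated
by localized ones in the seminorm $\limsup_r\|X_r\|$.

\begin{lem}\label{alg}
The set $\mathcal A$ is a unital $*$-algebra. It contains
$(\LB^{\phi_r,\psi_r,r^2}_{h^r})$ whenever the symbols $h^r$ are
uniformly bounded. It also contains $(J_rKJ_r^*)$ for every compact
operator $K$ on $F^2$.
\end{lem}

\begin{proof}
The identity $I=\int k_y\otimes k_y\,d\nu(y)$ and the inequality
\begin{equation}\label{tri}
1+d(z,z')\le(1+d(z,y))(1+d(y,z'))
\end{equation}
show that localized families form a $*$-algebra. Let
$E_m(y,z)=|\langle U_ye_m,k_z\rangle|$. By \eqref{coef} and M\"obius
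invariance, $E_m=c_m^{-1}\omega_m(d)(1-d^2/\alpha)^{1+\alpha/2}$ with
$d=d(y,z)$. Since $(1-d^2/\alpha)^{\alpha/2-1}\le e^{-d^2/4}$, both
$(1+d)E_m$ and $\int(1+d)E_m\,d\nu(z)$ are bounded by constants that
depend only on $m$.

The kernel of $\LB_h^{e_m,e_n,r^2}$ is bounded by
$\|h\|_\infty\int E_m(y,z)E_n(y,z')\,d\nu(y)$. The kernel of
$e_n\otimes e_m$ is bounded by $E_m(0,z)E_n(0,z')$. By \eqref{tri},
these families are localized. The lemma follows by approximation,
because $\|\phi_r-J_r\phi\|\to0$.
\end{proof}

\begin{prop}\label{normloc}
If $X\in\mathcal A$, then $\limsup_r\|X_r\|$ is the supremum of the
norms of the local limits of $X$. In particular, $\|X_r\|\to0$ if and
only if $\sup_{a\in\D}|\langle X_rk_a,k_a\rangle|\to0$.
\end{prop}

\begin{proof}
Every local limit has norm at most $\limsup_r\|X_r\|$. For the reverse
inequality we may therefore assume that $X$ is localized.

Fix $R>0$ and let $r\ge2R$. The disc $B_a=\{z:d(a,z)<R\}$ has measure
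$v(R)=(\alpha+1)R^2/(\alpha-R^2)$. The function $v$ is convex, and
$v'(R)/v(R)\le3/R$. If $d(z,z')<R$, then $B_z\cap B_{z'}$ contains a
disc of radius $R-d(z,z')$. Hence
$m(z,z')=\nu(B_z\cap B_{z'})/v(R)$ satisfies
$0\le1-m(z,z')\le3d(z,z')/R$.

Insert the factor $m(z,z')$ into the integral
$$\langle X_rg,h\rangle=\iint\langle g,k_z\rangle
\langle X_rk_z,k_{z'}\rangle\langle k_{z'},h\rangle\,d\nu(z)\,d\nu(z').$$
By Schur's test, its value changes by at most $3[X]\|g\|\|h\|/R$. The
new integral equals $v(R)^{-1}\int\langle X_rT_ag,T_ah\rangle\,d\nu(a)$,
where $T_a=U_aT_0U_a^*$ is the Toeplitz operator with symbol
$\mathbf 1_{B_a}$. Since $\int\|T_a^{1/2}g\|^2d\nu(a)=v(R)\|g\|^2$, the
Cauchy--Schwarz inequality gives
$$\|X_r\|\le\sup_a\|T_0^{1/2}U_a^*X_rU_aT_0^{1/2}\|+3[X]/R.$$

The positive diagonal operators $J_r^*T_0J_r$ converge entrywise to the
Fock space Toeplitz operator $T$ with symbol $\mathbf 1_{\{|w|<R\}}$.
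Their traces $v(R)$ tend to $R^2=\operatorname{tr}T$, so they converge
in norm. Choose $r_j$ and $a_j$ that realize the upper limit of the
supremum above, and pass to a subsequence that produces a local limit
$B$. Since $T$ is a compact contraction, we obtain
$$\limsup_r\|X_r\|\le\|T^{1/2}BT^{1/2}\|+3[X]/R\le\|B\|+3[X]/R.$$
Letting $R\to\infty$ proves the first assertion.

Suppose now that $\sup_a|\langle X_rk_a,k_a\rangle|\to0$. The vector
$U_ak_{w/r}$ is a unimodular multiple of a normalized kernel, and
$J_r^*k_{w/r}\to W_w1$. So every local limit has zero Berezin transform,
and is therefore zero. The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Lemma~\ref{local} identifies the local limits of $(\LB_r)$. If
$w_j\to w$, then $s_j\to1$ and the limit is $W_w^*\LF_fW_w$. Every
sequence with $|w_j|\to\infty$ and $0<s_j<1$ occurs, with
$r_j=|w_j|/\sqrt{1-s_j}$. So the remaining local limits are exactly the
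operators $\LF_F$ with $F\in\mathcal H$. The norm formula follows from
Lemma~\ref{alg} and Proposition~\ref{normloc}.

Let $\sigma>0$. Sequences with $s_j\to0$ give $F=0$. If $s_j\to s>0$,
then $f^{w_j,s_j}-f^{w_j,s}\to0$ weak$^*$ by (F2). Since
$\LF_{f^{w,s}}=W_{w/s}^*\LF_{f^{0,s}}W_{w/s}$, these sequences give
exactly $s^\sigma$ times the limit operators of $\LF_{f^{0,s}}$.
Theorem~\ref{known} now yields (a) and the last sentence of (c).

In (b), let $\ell$ be the stated limit. Every $F\in\mathcal H$ has
$\|F\|_\infty\le\ell$, so $M\le\ell$. Choose Lebesgue points $w_j$ of
$f$ with $|w_j|\to\infty$ and $f(w_j)\to c$, where $|c|=\ell$. If
$s_j\to0$ fast enough, then $f^{w_j,s_j}\to c$ weak$^*$. Since
$\LF_c=cI$, we get $M=\ell$.

For (c), let $h$ be continuous on $\R$. Polynomial approximation shows
that $(h(\LB_r))\in\mathcal A$. The convergence in Lemma~\ref{local} is
strong, so the local limits of this family are the operators $h(B)$,
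with $B$ a local limit of $(\LB_r)$. By Proposition~\ref{normloc}, $|h|$
has the same maximum on the two compact sets in (c). As $h$ is
arbitrary, the sets coincide.
\end{proof}

\section{The unitary operator $J_r$ far from the origin}

To apply Proposition~\ref{normloc} to $\LB_r-J_r\LF_fJ_r^*$, we need to
know that $(J_r\LF_fJ_r^*)$ belongs to $\mathcal A$. The difficulty is
that, far from the origin, $J_r^*$ stretches the kernels $k_a$ in the
radial direction. The first lemma of this section treats symbols that
are insensitive to this stretching, and the second describes the
stretching.

Let $\mathcal S$ be the class of bounded, uniformly continuous functions
$b$ on $\C$ such that
$$\lim_{|p|\to\infty}\ \sup_{1\le t\le2}|b(p/t)-b(p)|=0.$$
Every $b\in\mathcal S$ satisfies
\begin{equation}\label{slow}
\lim_{|p|\to\infty}\big(b(tp+\zeta)-b(p)\big)=0,
\end{equation}
locally uniformly in $(t,\zeta)\in(0,\infty)\times\C$. For $\zeta=0$
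this follows by iteration. For translations, write
$b(p+\zeta)-b(p)=b(\delta p+\delta\zeta)-b(\delta p)+o(1)$ with a small
fixed $\delta>0$, and use uniform continuity.

\begin{lem}\label{compare}
If $b\in\mathcal S$, then
$\|J_r^*\mathbf T_{b\circ\Psi_r}J_r-\mathbb T_b\|\to0$ as $r\to\infty$.
\end{lem}

\begin{proof}
Assume that $\|b\|_\infty\le1$. Fix $\varepsilon\in(0,1)$ and a large
integer $j_0$. All implied constants below are absolute.

For $j>j_0$, let $P_j$ be the projection onto the span of the $\omega_n$
with $2^j\le n+1<2^{j+1}$, and let $I_j=[2^{j-1},2^{j+2}]$. Let
$P_{j_0}$ correspond to $n+1<2^{j_0+1}$, and let $I_{j_0}=[0,2^{j_0+2}]$.
For $n$ in the $j$th block, put
$Z_r'\omega_n=\mathbf 1_{I_j}(x)Z_r\omega_n$. The functions
$e^{in\vartheta}$ are orthogonal, so Lemma~\ref{radial} and Chebyshev's
inequality give
$$\|Z_r-Z_r'\|^2=\sup_n\|(Z_r-Z_r')\omega_n\|^2=O(2^{-j_0}+1/\alpha).$$
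Thus $\|Z_r-Z_r'\|\le\varepsilon$ when $j_0$ and $r\le\infty$ are large.

Put $Q_r'=(Z_r')^*bZ_r'$. Then $P_jQ_r'P_k=0$ for $|j-k|\ge3$, and hence
\begin{equation}\label{blocks}
\|Q_r(b)-Q_\infty(b)\|\le4\varepsilon+
5\sup_{|j-k|\le2}\|P_j(Q_r'-Q_\infty')P_k\|.
\end{equation}
The finitely many blocks with $\min(j,k)=j_0$ tend to $0$ as
$r\to\infty$, because $v_n^r\to v_n^\infty$.

Let $j,k>j_0$ with $|j-k|\le2$. Let $u_j$ be the Fej\'er mean of degree
$\ell=\lfloor\varepsilon2^{j/2}\rfloor$ of
$\vartheta\mapsto b(2^{j/2}e^{i\vartheta})$. The Fej\'er kernel has mass
$O(1/L)$ outside $|\vartheta|\le L/\ell$. On the circle of radius
$2^{j/2}$, such angles correspond to distances at most $2L/\varepsilon$.
So \eqref{slow} gives
$$|b(\sqrt x\,e^{i\vartheta})-u_j(\vartheta)|\le\varepsilon,
\qquad x\in I_j,$$
provided $j_0$ is large. Therefore
$P_jQ_r'P_k=P_jZ_r^*u_jZ_rP_k+O(\varepsilon)$.

The operator $Z_r^*u_jZ_r$ has the matrix
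$\big(\widehat{u_j}(m-n)\langle v_n^r,v_m^r\rangle\big)$. We compare it
with the matrix $\big(\widehat{u_j}(m-n)\big)$ on the indices with
$n+1\ge2^{j-2}$. Divide these indices into consecutive intervals of
length $\ell$. Both matrices are then block tridiagonal. On the union of
two adjacent intervals, with first index $n_0$, Lemma~\ref{radial} gives
$$\|v_n^r-v_{n_0}^r\|\le2\ell\cdot2^{1-j/2}\le4\varepsilon.$$
Replacing every $v_n^r$ by $v_{n_0}^r$ changes $Z_r$ by at most
$4\varepsilon$ on the corresponding span, and it turns the first matrix
into the second. So the two matrices differ by $O(\varepsilon)$ in norm.
The second matrix does not depend on $r\le\infty$. Hence the right-hand
side of \eqref{blocks} is $O(\varepsilon)$ for large $r$.
\end{proof}

We use the Bargmann transform $\mathcal B:L^2(\R)\to F^2$, normalized as
$$\mathcal Bh(\zeta)=(2\pi)^{-1/4}\int_\R h(x)e^{-x^2/4+x\zeta-\zeta^2/2}dx.$$
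It is unitary; see \cite{Zh}. For real $\xi$ and $\eta$, the operator
$W_\xi$ corresponds to translation by $2\xi$, and $W_{i\eta}$ to
multiplication by $e^{-i\eta x}$. Put
$$h_s(x)=(s/2\pi)^{1/4}e^{-sx^2/4},\qquad\gamma_s=\mathcal Bh_s,\qquad
R_pg(\zeta)=g(\bar p\zeta/|p|).$$
The unit vectors $\gamma_s$ are the usual squeezed states.

\begin{lem}\label{squeeze}
Let $s=1-|a|^2$ and $p=\Psi_r(a)$. Then
$\|J_r^*k_a-W_pR_p\gamma_s\|\to0$ as $r\to\infty$, uniformly when $s$
stays in a compact subset of $(0,1)$.
\end{lem}

\begin{proof}
Since $J_r$ commutes with rotations, we may take $a>0$. We argue along a
sequence with $s\to s_0\in(0,1)$. Then $p^2=\alpha(1-s)/s\to\infty$. For
fixed real $\zeta$ and large $p$, we have
$$(W_p^*J_r^*k_a)(\zeta)=e^{\zeta^2/2}\sum_{n\ge0}\sqrt{\pi_n\pi_n'},$$
where
$$\pi_n=\frac{\Gamma(n+\alpha+2)}{n!\,\Gamma(\alpha+2)}
s^{\alpha+2}(1-s)^n,\qquad
\pi_n'=\frac{(p+\zeta)^{2n}}{n!}e^{-(p+\zeta)^2}.$$
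The negative binomial law $\pi$ has mean $p^2+O(1)$ and variance
$p^2/s+O(1)$. The Poisson law $\pi'$ has mean and variance
$(p+\zeta)^2$. So both are tight in the variable $x=(n-p^2)/p$. For
bounded $x$,
$$\frac{\pi_{n+1}}{\pi_n}=1-\frac{sx}p+O(p^{-2}),\qquad
\frac{\pi'_{n+1}}{\pi'_n}=1-\frac{x-2\zeta}p+O(p^{-2}).$$
Summing logarithms and using tightness, we find that the step densities
$p\pi_n$ and $p\pi_n'$ converge in $L^1(dx)$ to $h_{s_0}(x)^2$ and
$h_1(x-2\zeta)^2$. Hence
$$(W_p^*J_r^*k_a)(\zeta)\to e^{\zeta^2/2}\int_\R h_{s_0}(x)h_1(x-2\zeta)\,dx
=\gamma_{s_0}(\zeta).$$
The real line is a set of uniqueness for $F^2$, so
$W_p^*J_r^*k_a\to\gamma_{s_0}$ weakly. All of these vectors have norm
$1$, so the convergence is in norm.
\end{proof}

\section{Norm convergence and Berezin transforms}

In this section we assume that $\|f\|_\infty,\|\phi\|,\|\psi\|\le1$, and
we write $b=\tf_1$. By \eqref{mod}, $b$ has modulus of continuity
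$\varpi$. Since dilations act continuously on $L^1$, the map
$s\mapsto\tf_s$ is continuous from $(0,1]$ to $L^\infty(\C)$.

The main step is to show that each of the two conditions in
Theorem~\ref{thmB} forces $b\in\mathcal S$. The argument rests on the
gap between the scales $s$ and $\sqrt s$.

\begin{lem}\label{gap}
Suppose that
\begin{equation}\label{star}
\limsup_{|w|\to\infty}|\tf_s(w+\zeta)-\tf_s(w)|\le\varpi(|\zeta|/\sqrt s),
\qquad0<s<1,\ \zeta\in\C.
\end{equation}
Then, for every $K>1$,
$$\eta_K(s):=\limsup_{|w|\to\infty}\ \sup_{s\le s'\le Ks}
|\tf_{s'}(w)-\tf_s(w)|\longrightarrow0\quad\text{as }s\to0.$$
\end{lem}

\begin{proof}
Let $N_t(\zeta)=(\pi t^2)^{-1}e^{-|\zeta|^2/t^2}$. Take $t=s^{3/4}$ and
$s\le s'\le Ks<1$. By \eqref{star} and Fatou's lemma,
$$\limsup_{|w|\to\infty}|\tf_{s'}*N_t(w)-\tf_{s'}(w)|
\le\int_\C\varpi(s^{1/4}|\zeta|)\,d\mu(\zeta).$$
On the other hand, each function $f(e^{i\theta},\cdot)*N_t$ has
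Lipschitz constant at most $C/t$, with $C$ absolute. Hence
$$\|\tf_{s'}*N_t-\tf_s*N_t\|_\infty\le
\int_\C\min\{2,CKs^{1/4}|\zeta|\}\,|\phi(\zeta)\psi(\zeta)|\,d\mu(\zeta).$$
Both integrals are independent of $s'$ and tend to $0$ with $s$.
Finally, $\{\tf_{s'}:s\le s'\le Ks\}$ is compact in $L^\infty$, so the
supremum over $s'$ may be interchanged with the upper limit.
\end{proof}

\begin{lem}\label{inS}
Suppose that
\begin{equation}\label{cloc}
\lim_{|w|\to\infty}\big(\tf_s(w)-b(w/\sqrt s)\big)=0
\quad\text{locally uniformly in }s\in(0,1).
\end{equation}
Then $b\in\mathcal S$.
\end{lem}

\begin{proof}
Condition \eqref{cloc} implies \eqref{star}. For $s<1/4$, take
$w=\sqrt s\,p$ and $s'=t^2s$ to obtain
$$\limsup_{|p|\to\infty}\ \sup_{1\le t\le2}|b(p/t)-b(p)|\le\eta_4(s).$$
Now let $s\to0$ and use Lemma~\ref{gap}.
\end{proof}

\begin{lem}\label{rigid}
If $\sigma=0$ and $J_r^*\LB_rJ_r\to\LF_f$ in norm, then \eqref{cloc}
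holds.
\end{lem}

\begin{proof}
Put $b_s(p)=\langle\LF_fW_pR_p\gamma_s,W_pR_p\gamma_s\rangle$. Apply
\eqref{ber} and Lemma~\ref{squeeze} with $r=|w|/\sqrt{1-s}$ and $a=w/r$.
Norm convergence then gives
\begin{equation}\label{bs}
\lim_{|w|\to\infty}\big(\tf_s(w)-b_s(w/\sqrt s)\big)=0
\quad\text{locally uniformly in }s\in(0,1).
\end{equation}
It suffices to show that every limit operator of $\LF_f$ is scalar. For
then, by passing to subsequences, $b_s(p)-b(p)\to0$ as $|p|\to\infty$,
locally uniformly in $s$.

Let $W_{p_j}^*\LF_fW_{p_j}\to B$ weakly, where $|p_j|\to\infty$ and
$p_j/|p_j|\to\tau\in\T$. Put $B'=R_\tau^*BR_\tau$ and
$$\Phi_s(\zeta)=\langle B'W_\zeta\gamma_s,W_\zeta\gamma_s\rangle
=\lim_jb_s(p_j+\tau\zeta).$$
The convergence is locally uniform in $\zeta$.

\emph{The radial direction.} Fix $s\in(0,1)$, $\zeta\in\C$, and
$\xi\in\R$. Let $q_j=p_j+\tau\zeta$, $t_j=1+\xi/|q_j|$, and
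$s_j=s/t_j^2$. Both $\tf_s$ and $b_s$ depend continuously on $s$ in the
supremum norm. So \eqref{bs} gives
$$b_s(q_j)=\tf_s(\sqrt s\,q_j)+o(1)=\tf_{s_j}(\sqrt s\,q_j)+o(1)
=b_s(t_jq_j)+o(1).$$
Since $t_jq_j=q_j+\tau\xi+o(1)$, we conclude that
$\Phi_s(\zeta+\xi)=\Phi_s(\zeta)$.

Up to nonzero constants, the vectors $\mathcal B^{-1}W_\zeta\gamma_s$
are the functions $h_s(x)e^{cx}$ with $c\in\C$. These depend
analytically on $c$ and span a dense subspace of $L^2(\R)$. By
polarization, an operator is determined by its quadratic form on them.
It follows that $W_\xi^*B'W_\xi=B'$. So $\mathcal B^{-1}B'\mathcal B$
commutes with translations, and is a Fourier multiplier with a symbol
$m\in L^\infty(\R)$.

\emph{The angular direction.} The function $|\widehat{h_s}|^2$ is the
centered Gaussian density of variance $s/4$. Hence, for almost every
real $y$,
$$\Phi_s(iy)=\int_\R m(x-y)|\widehat{h_s}(x)|^2dx\longrightarrow m(-y)
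\quad\text{as }s\to0.$$
Since $\|R_{p+\zeta}\gamma_s-R_p\gamma_s\|\to0$ as $|p|\to\infty$,
\eqref{mod} and \eqref{bs} imply \eqref{star}. Also,
$\Phi_s(\zeta)=\lim_j\tf_s(\sqrt s\,(p_j+\tau\zeta))$. Compare $\tf_s$
with $\tf_{Ks}$, and apply \eqref{star} to the latter. This gives
$$|\Phi_s(iy)-\Phi_s(iy')|\le2\eta_K(s)+\varpi(|y-y'|/\sqrt K),
\qquad Ks<1.$$
Let $s\to0$, using Lemma~\ref{gap}, and then let $K\to\infty$. We find
that $m$ is constant, so $B$ is scalar.
\end{proof}

We can now prove the criterion.

\begin{proof}[Proof of Theorem~\ref{thmB}]
We first check that either condition implies $b\in\mathcal S$. For
$\sigma=0$ this follows from Lemmas~\ref{inS} and \ref{rigid}. Let
$\sigma>0$. Condition \eqref{crit} gives
$\limsup_{|p|\to\infty}|b(p)|\le s^\sigma$ for every $s$. Norm
convergence makes $\LF_f$ compact, because the symbol of $\LB_r$ tends
to $0$ at the boundary and so $\LB_r$ is compact. In both cases $b$
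vanishes at infinity, and hence $b\in\mathcal S$.

We may therefore assume that $b\in\mathcal S$. The operator
$K=\LF_f-\mathbb T_b$ has Berezin transform $b-b*N_1$, which vanishes at
infinity by \eqref{slow}. So $K$ is compact by Theorem~\ref{known}.
Lemma~\ref{compare} gives
\begin{equation}\label{split}
J_r\LF_fJ_r^*=\mathbf T_{b\circ\Psi_r}+J_rKJ_r^*+o(1)
\end{equation}
in norm. By Lemma~\ref{alg}, the family $X_r=\LB_r-J_r\LF_fJ_r^*$
belongs to $\mathcal A$.

Write $w=ra$, $s=1-|a|^2$, and $p=w/\sqrt s$. We claim that
\begin{equation}\label{ber2}
\langle J_r\LF_fJ_r^*k_a,k_a\rangle=b(p)+o(1)
\end{equation}
as $r\to\infty$, uniformly in $a$. It is enough to check this along
sequences on which $w$ converges or tends to infinity. If $w\to w_0$,
then $J_r^*k_a\to W_{w_0}1$ and $p\to w_0$, so \eqref{ber2} holds.

If $|w|\to\infty$, then $J_r^*k_a\to0$ weakly, so the compact term in
\eqref{split} contributes $o(1)$. For fixed $\zeta$ we have
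$$\Psi_r\big((w+s\zeta)/r\big)=t\,(p+\sqrt s\,\zeta),$$
where $t=1+O(1/r)$ is real. By \eqref{slow}, the value of $b$ at this
point is $b(p)+o(1)$. Now apply Lemma~\ref{local} with $\phi=\psi=1$,
$\sigma=0$, and the symbols $b(\Psi_r(\cdot/r))-b(p)$, extended by zero.
It gives $\langle\mathbf T_{b\circ\Psi_r}k_a,k_a\rangle=b(p)+o(1)$,
which proves \eqref{ber2}.

By \eqref{ber}, \eqref{ber2}, and Proposition~\ref{normloc},
$\|X_r\|\to0$ if and only if
\begin{equation}\label{final}
\lim_{r\to\infty}\sup_{|w|<r}|\Delta(w,1-|w|^2/r^2)|=0,\qquad
\Delta(w,s)=s^\sigma\tf_s(w)-b(w/\sqrt s).
\end{equation}
The function $\Delta$ is continuous on $\C\times(0,1]$ and vanishes for
$s=1$. So bounded values of $w$ contribute $o(1)$, and \eqref{crit}
implies \eqref{final}. Conversely, every pair $(w,s)$ with $w\ne0$ and
$s<1$ occurs in \eqref{final}, with $r=|w|/\sqrt{1-s}\ge|w|$. Thus
\eqref{final} implies \eqref{crit}.
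\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
Let $\kappa=\langle\psi,\phi\rangle$. We have
$\tf_s=\kappa\,f*\Theta_s$, where $\Theta_s=s^{-2}\Theta(\cdot/s)$ and
$\Theta$ is a radial function in $L^1(\C)$ with integral $1$.

(a) For $\sigma>0$, we have seen that \eqref{crit} forces $b$ to vanish
at infinity. By continuity in $s$, \eqref{crit} is therefore equivalent
to the vanishing at infinity of every $f*\Theta_s$. If this holds, then
$f*N_1$ vanishes at infinity, because $\Theta_s*N_1\to N_1$ in $L^1$ as
$s\to0$. The converse follows from Wiener's theorem, by which the
translates of $N_1$ span a dense subspace of $L^1$. Since $f*N_1$ is the
Berezin transform of $\mathbb T_f$, Theorem~\ref{known} gives (a).

(b) Assume \eqref{crit}, and let $\varepsilon(R)$ be the supremum of
$|\Delta(w,s)|$ over $|w|\ge R$ and $0<s\le1$. At a Lebesgue point
$w\ne0$ of $f$, we have $\tf_s(w)\to\kappa f(w)$ as $s\to0$. Thus
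$$\limsup_{t\to\infty}|b(tw)-\kappa f(w)|\le\varepsilon(|w|).$$
Almost every ray contains Lebesgue points of arbitrarily large modulus.
On such a ray, $b(te^{i\vartheta})$ is Cauchy as $t\to\infty$. Call its
limit $\kappa u(e^{i\vartheta})$. Then
$|f(w)-u(w/|w|)|\le\varepsilon(|w|)/|\kappa|$ almost everywhere, which
is the required decomposition.

Every $f_0$ as in the statement satisfies \eqref{crit}. So it remains to
show that \eqref{crit} and \eqref{square} are equivalent for
$f(z)=u(z/|z|)$. Regard $u$ as a periodic function on $\R$. Let
$\chi(y)=\int\Theta(x+iy)\,dx$ and
$\chi_\delta=\delta^{-1}\chi(\cdot/\delta)$. For $w=|w|e^{i\vartheta}$
and $\delta'=s/|w|$, we have
$$f*\Theta_s(w)=\int_\C u\big(\vartheta+\arg(1-\delta'\zeta)\big)
\Theta(\zeta)\,dA(\zeta)=u*\chi_{\delta'}(\vartheta)+o(1)$$
as $\delta'\to0$, uniformly in $\vartheta$. The last step is (F2) for
the maps $\zeta\mapsto-\log(1-\delta'\zeta)/\delta'$.

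Put $\delta=\sqrt s/|w|$. The conditions $|w|\ge R$ and $s\le1$ become
$R\delta^2\le\delta'\le\delta$. So \eqref{crit} says that
$\|u*\chi_\delta-u*\chi_{\delta'}\|_\infty\to0$ uniformly in this range
as $R\to\infty$. For small $\delta$, the range contains
$\delta^{3/2}\le\delta'\le\delta$. Using this twice, we see that
\eqref{crit} is equivalent to
\begin{equation}\label{P}
\lim_{\delta\to0}\ \sup_{\delta^2\le\delta'\le\delta}
\|u*\chi_\delta-u*\chi_{\delta'}\|_\infty=0.
\end{equation}

Finally, \eqref{P} does not depend on the choice of $\chi\in L^1(\R)$
with integral $1$. Suppose that it holds for $\chi$, and let $l$ be
another such kernel. Then, up to errors that tend to $0$ uniformly,
$$u*l_\delta\approx u*l_\delta*\chi_{\delta^{4/3}}
\approx u*l_\delta*\chi_{\delta^{2/3}}
\approx u*\chi_{\delta^{2/3}}\approx u*\chi_\delta.$$
The first and third steps use approximate identities in $L^1$, and the
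other two use \eqref{P}. So \eqref{P} holds for $l$. For the kernel
$\frac12\mathbf 1_{[-1,1]}$, it is condition \eqref{square}.
\end{proof}

We close with the examples announced in the introduction. A jump
violates \eqref{square}, as one sees by comparing $A_\delta u$ and
$A_{\delta^2}u$ at distance $\delta^2$ from the jump. On the other hand,
the discontinuous function
$$u(e^{i\vartheta})=\sin\log\log\log(100/|\vartheta|),\qquad
0<|\vartheta|\le\pi,$$
satisfies \eqref{square}. For arcs centered in
$|\vartheta|\ge\sqrt\delta$, this follows from $|u'|\le1/|\vartheta|$.
For the other arcs, note that $u$ has oscillation $o(1)$ on
$\delta^3\le|\vartheta|\le2\sqrt\delta$, while the set
$|\vartheta|<\delta^3$ has relative measure at most $\delta$.

\end{document}
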